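# Symmetries for the Ablowitz–Ladik hierarchy: a global symmetry group of the defocusing discrete nonlinear Schrödinger hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Chen constructed two sets of infinitesimal symmetries for each equation of the integrable discrete nonlinear Schrödinger hierarchy and determined their Lie algebra. We prove that in the defocusing case this algebra integrates to a continuous action of the group $C^\infty(S^1)\rtimes\widetilde{\mathrm{Diff}}_+(S^1)$. The group acts on all doubly infinite sequences in the unit disc, without decay or periodicity, once the summation constants of the nonlocal terms are counted among the coordinates. Hence every non-isospectral equation of the hierarchy has a unique global solution for such data, and every symmetry exponentiates to a transformation of solutions. Isospectral equations whose dispersion laws differ by a diffeomorphism are conjugate. The action preserves weighted $\ell^2$ spaces. In the focusing case each nonlocal flow fails to have a global $\ell^2$ solution for suitable data supported on two sites.

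## 1 Introduction

The integrable discrete nonlinear Schrödinger (IDNLS) equation
$$iQ_{n,t}=Q_{n+1}+Q_{n-1}-2Q_n+\varepsilon|Q_n|^2(Q_{n+1}+Q_{n-1}),\qquad n\in\mathbb Z,\tag{1.1}$$
is a reduction of the Ablowitz–Ladik (AL) system. It is defocusing for $\varepsilon=-1$ and focusing for $\varepsilon=1$. Extending [2, 3], Zhang and Chen [1] obtained $K$-symmetries and $\tau$-symmetries for every member of its hierarchy and computed their commutators. These symmetries are vector fields. The $\tau$-symmetries grow linearly in $n$ and almost all of them contain infinite sums, so the commutation relations do not show that they generate transformations of solutions.

More is known under boundary conditions. For decaying data, non-isospectral flows can be described through the evolution of scattering data [3, 4]. On the half-line they are solved by mapping and multiplying a spectral measure, a method of Berezansky that Mokhon'ko [5] applied to unitary matrices. Haine and Vanderstichelen [6] found the full centerless Virasoro algebra of the semi-infinite AL hierarchy. Virasoro symmetries of the extended AL hierarchy are treated formally in [7]. For non-decaying data on the whole lattice, the global group actions known to us are abelian and isospectral, such as those for the Toda hierarchy in [8, 9].

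Here we integrate the whole algebra of [1] for $\varepsilon=-1$, assuming only $|Q_n|\le1$ (Theorems 4.1 and 4.2). Such data have in general neither scattering data nor a scalar spectral measure that determines them. We also show that the sign of $\varepsilon$ is essential (Theorems 5.1 and 5.2).

The method is to cut the lattice far to the left and to represent the discarded part by a background charge. Then $Q_n$ is an expectation in a Coulomb gas, and a diffeomorphism changes the law of the gas by the exponential of a quadratic form. A Gaussian bound, uniform in all data, allows us to remove the cut. The change of variables in the gas goes back to Johansson [10] and to the derivation of Virasoro constraints for matrix models (see [6]). The local dependence of fluctuations on recurrence coefficients, and their control by the variance, are ideas of Breuer and Duits [11, 12], developed on the circle by Duits and Kozhan [13]. We prove the versions that we need.

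Sec. 2 recalls the flows. Sec. 3 puts them in a closed form that requires no boundary condition. Sec. 4 constructs the group action. Sec. 5 treats square-summable data for both signs, and Sec. 6 contains conclusions.

## 2 Flows generated by the AL recursion operator

We start from the following material of [1]. Put $u_n=(Q_n,R_n)^T$ and $\gamma_n^2=1-Q_nR_n$. The recursion operator is
$$L\begin{pmatrix}a_n\\ b_n\end{pmatrix}=\begin{pmatrix}a_{n+1}-Q_nS_{n+1}-\gamma_n^2Q_{n+1}T_{n+1}\\ b_{n-1}+R_nS_n+\gamma_n^2R_{n-1}T_n\end{pmatrix},\tag{2.1}$$
where
$$S_{n+1}-S_n=R_na_{n+1}+Q_nb_{n-1},\qquad \gamma_n^2(T_{n+1}-T_n)=R_na_n+Q_nb_n.\tag{2.2}$$
For rapidly decreasing sequences we fix the sums by $S_n,T_n\to0$ as $n\to-\infty$. The inverse $L^{-1}$ is obtained by exchanging $Q$ with $R$ and exchanging the two components. The isospectral and non-isospectral flows are
$$K^{(l)}=L^lK^{(0)},\qquad \sigma^{(l)}=L^l\big[(2n+1)K^{(0)}\big],\qquad K^{(0)}=(Q_n,-R_n)^T,\quad l\in\mathbb Z.$$
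For $K^{(0)}$ the sums are $S_{n+1}=Q_{n+1}R_n$ and $T_n=0$, so $K^{(1)}=\gamma_n^2(Q_{n+1},-R_{n-1})^T$.

Write $z=e^{i\theta}$ and let a prime denote $\partial_\theta$. For Laurent polynomials $f=\sum f_lz^l$ and $v=\sum v_lz^l$ set
$$Y_{f,v}=i\sum_lf_lK^{(l)}+\frac i2\sum_lv_l\sigma^{(l)}.\tag{2.3}$$
If $f,v$ are real on the circle, $Y_{f,v}$ respects the reduction $R_n=-\varepsilon\bar Q_n$. Let
$$\omega_{m,0}=-(2\cos\theta-2)^m,\qquad \omega_{m,1}=(2\cos\theta-2)^m\sin\theta,\qquad m\ge0 .$$
These functions form a basis of the real trigonometric polynomials. The IDNLS flows of [1] are
$$i^{j-1}\widetilde K^{(m)}_{[j]}=Y_{\omega_{m,j},0},\qquad i^{j-1}\widetilde\sigma^{(m)}_{[j]}=Y_{0,\omega_{m,j}}.$$
Eq. (1.1) is $u_t=Y_{\omega,0}$ with $\omega=2-2\cos\theta$. For each equation $u_t=Y_{\omega,0}$ of the hierarchy, the real span of the $K$- and $\tau$-symmetries in [1, Theorem 4.2] consists of the fields
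$$Y_{f+tv\omega',\,v},\qquad f,v\text{ real trigonometric polynomials}.\tag{2.4}$$

The corresponding group $\mathcal G$ consists of pairs $(f,\phi)$. Here $f$ is a smooth real function on the circle, and $\phi$ is an increasing diffeomorphism of $\mathbb R$ with $\phi(\theta+2\pi)=\phi(\theta)+2\pi$. The product is
$$(f,\phi)(h,\psi)=(f+h\circ\phi^{-1},\ \phi\circ\psi).$$
We give $\mathcal G$ the $C^\infty$ topology. It is convex as a set, and hence connected.

## 3 IDNLS flows with free summation constants

Unless otherwise stated, $R_n=\bar Q_n$. We write $\langle k\rangle=1+|k|$, $\lambda=d\theta/2\pi$ and
$$Hf=i\sum_l\operatorname{sgn}(l)f_lz^l .$$

### 3.1 Phase space

Define a matrix $M$ by
$$M_{n,n+1}=1,\qquad M_{nm}=-Q_{n+1}R_m\,\gamma_{m+1}^2\cdots\gamma_n^2\quad(m\le n),\tag{3.1}$$
all other entries being zero. For $k\ge0$ put $\rho_n(z^k)=(M^k)_{nn}$, and define $\rho_n(z^{-k})$ by exchanging $Q$ and $R$. These polynomials are conserved densities of the AL hierarchy. For instance, $\rho_n(z)=-Q_{n+1}R_n$. We shall see that for $|Q_m|\le1$ they are the moments of a probability measure $\rho_n$.

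Let $\mathcal H_r$ be the Hilbert space of real distributions on the circle with
$$\|p\|_r^2=\sum_k\langle k\rangle^{-2r}|p(z^k)|^2<\infty .$$
Put $\mathcal H=\mathcal H_4$ and $\|\cdot\|=\|\cdot\|_4$. Our phase space, with the product topology, is
$$\mathcal X=\{(Q_n,p_n)_{n\in\mathbb Z}:\ |Q_n|\le1,\ p_n\in\mathcal H,\ p_{n+1}-p_n=\rho_n\}.\tag{3.2}$$
Thus $Q$ is arbitrary, $p_n(z^k)$ is a value of the indefinite sum of $\rho_n(z^k)$, and $p_0$ collects the summation constants. For $Q\in\ell^2$ we call
$$p_n(1)=n+\tfrac12,\qquad p_n(z^k)=\sum_{m<n}\rho_m(z^k)\quad(k\ne0)\tag{3.3}$$
the *standard* choice.

### 3.2 Half-line states and local polynomials

A *half-line state* is a quadruple $y=(N,\mu,q,c)$, where $N\in\mathbb Z$, $q\in\mathcal H$, $c\in\mathbb R$, and $\mu$ is a finite positive measure on the circle with infinite support. Let $\Phi_j$ be the monic orthogonal polynomials of $\mu$. Put $\beta_j=\int|\Phi_j|^2d\mu$ and $W_j=|\Phi_j|^2/\beta_j$. The coordinates of $y$ are
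$$Q_n=e^{ic}\Phi_{n-N}(0),\qquad p_n=q+\sum_{j<n-N}W_j\,\mu,\qquad n\ge N.\tag{3.4}$$

Local computations are covariant under shifts and constant phases, so in them we take $N=c=0$. With $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$, the Szegő relations [14, Sec. 1.5] read
$$\Phi_{n+1}=z\Phi_n+Q_{n+1}\Phi_n^*,\qquad \Phi_n^*=\gamma_n^2\Phi_{n-1}^*+R_n\Phi_n,\qquad \beta_n=\gamma_n^2\beta_{n-1}.\tag{3.5}$$
They give $\Phi_n^*=\sum_{m\le n}R_m(\beta_n/\beta_m)\Phi_m$ and $z\Phi_n=\sum_mM_{nm}\Phi_m$. Hence $\rho_n(z^k)=\int z^kW_n\,d\mu$ for $|k|<n$. By Verblunsky's theorem [14, Sec. 1.7], every sequence in the open disc occurs as $(Q_n)_{n>N}$. Letting $N\to-\infty$ shows that $\rho_n$ is a probability measure for every sequence in the closed disc.

For $n\ge N$ let $z_1,\dots,z_{n-N}$ be random points with law proportional to $\prod_{i<j}|z_i-z_j|^2\prod_jd\mu(z_j)$. Denote the expectation by $\mathbb E_{y,n}$, and set
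$$X=q+\sum_j\delta_{z_j},\qquad D=e^{ic}\prod_j(-z_j).$$
This point process is determinantal. Its kernel is the projection $\Pi$ of $L^2(\mu)$ onto the polynomials of degree less than $n-N$, and its normalizing constant is $(n-N)!\,\beta_0\cdots\beta_{n-N-1}$. Together with Heine's formula $\Phi_{n-N}(z)=\mathbb E_{y,n}\prod_j(z-z_j)$, this gives
$$Q_n=\mathbb E_{y,n}D,\qquad p_n=\mathbb E_{y,n}X.\tag{3.6}$$

Let $A_n(h_1,\dots,h_r)$ be the joint cumulant of $D,X(h_1),\dots,X(h_r)$. For $r\ge2$ let $C_n(h_1,\dots,h_r)$ be that of $X(h_1),\dots,X(h_r)$.

**Lemma 3.1.** *Let $h_i=z^{k_i}$ and $|\mathbf k|=\sum|k_i|$.*

*(a) For $n-N>|\mathbf k|$, the cumulants $A_n(h_1,\dots,h_r)$ and $C_n(h_1,\dots,h_r)$ are universal shift-covariant polynomials in the $Q_m,R_m$ with $|m-n|\le|\mathbf k|$. The first is odd, of degree at most $2|\mathbf k|+1$. The second is even, of degree at most $2|\mathbf k|$.*

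*(b) With $\xi=X-p_n$, all half-line states satisfy*
$$\mathbb E_{y,n}\exp\big(\|\xi\|_{3/2}^2/12\big)\le\sqrt2,\tag{3.7}$$
$$|A_n(h_1,\dots,h_r)|,\ |C_n(h_1,\dots,h_r)|\le c_r\prod_i|k_i|^{1/2}.\tag{3.8}$$

*Proof.* (a) Put $M^{(k)}_{nm}=\beta_m^{-1}\int z^k\Phi_n\bar\Phi_m\,d\mu$. For $k\ge0$ this equals $(M^k)_{nm}$ and vanishes for $m>n+k$. Expanding the matrix power shows that it involves only sites in $[m-k,n+k]$ and has degree at most $2(k+n-m)$. For $m\le n$ we also have
$$M^{(-k)}_{nm}=\overline{(M^k)_{mn}}\,\gamma^2_{m+1}\cdots\gamma_n^2 .$$

Replace $\mu$ by $e^{th}\mu$ with $h$ real, and differentiate at $t=0$. This appends the argument $X(h)$ to any joint cumulant. By orthogonality it changes $\Phi_n$ at the rate $-\Pi(h\Phi_n)$. Extending linearly in $h$, we find for $k>0$
$$A_n(z^k)=\sum_{m=n}^{n+k}M^{(k)}_{nm}Q_m,\qquad A_n(z^{-k})=-\sum_{m=n-k}^{n-1}M^{(-k)}_{nm}Q_m.\tag{3.9}$$
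The first formula uses that $z^k\Phi_n$ vanishes at $0$. The covariance formula for a determinantal process gives, for $k>0$,
$$C_n(z^k,z^l)=\operatorname{Tr}\,\Pi z^l(1-\Pi)z^k\Pi=\sum_{m<n\le j\le m+k}M^{(k)}_{mj}M^{(l)}_{jm}.\tag{3.10}$$
Negative $k$ follows by conjugation. These expressions have the stated range, parity and degree. Higher cumulants are obtained from them by the chain rule and (3.9). Each new argument $z^k$ enlarges the range by at most $|k|$ and the degree by at most $2|k|$, and preserves parity.

(b) For $k>0$ the operator $(1-\Pi)z^k\Pi$ is a contraction of rank at most $k$. Hence $\mathbb E|\xi(z^k)|^2\le k$ for every $\mu$.

Let $h$ be $k^{-1/2}\cos k\theta$ or $k^{-1/2}\sin k\theta$. The second derivative of $t\mapsto\log\mathbb Ee^{t\xi(h)}$ is the variance of $X(h)$ for the measure $e^{th}\mu$, so it is at most $1$. Therefore $\mathbb Ee^{t\xi(h)}\le e^{t^2/2}$ for all real $t$. Integrating in $t$ against a centered Gaussian of variance $1/2$ yields $\mathbb Ee^{\xi(h)^2/4}\le\sqrt2$.

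Hölder's inequality now gives (3.8). Since $\xi(1)=0$, the quantity $\|\xi\|_{3/2}^2$ is a positive combination of these squares $\xi(h)^2$, with total weight $4\sum_{k\ge1}k(1+k)^{-3}<3$. Jensen's inequality gives (3.7). ∎

From now on $A_n$ and $C_n$ also denote these polynomials. By (3.8) they extend to smooth test functions whenever all $|Q_m|\le1$. A function of two variables, used as an argument, fills two slots. At $Q=0$, formula (3.10) gives $C_n(z^k,z^l)=|k|\delta_{k+l,0}$, and the chain rule shows that the higher $C_n$ vanish. Thus
$$C_n(h,Hf)=\lambda(hf'),\qquad C_n(h_1,h_2,h_3)=0\qquad\text{at }Q=0.\tag{3.11}$$

### 3.3 Flows in closed form

For a diffeomorphism $\phi$ and a function $v$ define the smooth symmetric kernels
$$\Lambda_\phi(\theta,\vartheta)=2\log\left|\frac{e^{i\phi(\theta)}-e^{i\phi(\vartheta)}}{e^{i\theta}-e^{i\vartheta}}\right|,\qquad \kappa_v(\theta,\vartheta)=\big(v(\theta)-v(\vartheta)\big)\cot\frac{\theta-\vartheta}2 .$$
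The second is the derivative of the first at $\phi=\mathrm{id}$ in the direction $v$. We write $\Lambda_\phi q$ for the function obtained by applying $q$ in one variable, and $\phi_*q$ for the distribution $h\mapsto q(h\circ\phi)$. Keeping $N$ fixed, set
$$\begin{aligned}(f,\mathrm{id}):\ (\mu,q,c)&\mapsto\big(e^{Hf}\mu,\ \ q-f'\lambda,\ \ c+f_0\big),\\ (0,\phi):\ (\mu,q,c)&\mapsto\big(\phi_*(\phi'e^{\Lambda_\phi q}\mu),\ \ \phi_*q,\ \ c+q(\phi-\mathrm{id})\big).\end{aligned}\tag{3.12}$$
For $q=0$ the second line integrates the half-line vector fields of [6].

**Lemma 3.2.** *Formulas (3.12) define an action of $\mathcal G$ on half-line states. For $g=(f,\phi)$,*
$$\mathbb E_{gy,n}F(X,D)=\frac{\mathbb E_{y,n}\big[w_g(X)F(X^g,D^g)\big]}{\mathbb E_{y,n}\,w_g(X)},\tag{3.13}$$
*where*
$$w_g(X)=e^{\frac12X^{\otimes2}(\Lambda_\phi)+X((Hf)\circ\phi)},\qquad X^g=\phi_*X-f'\lambda,\qquad D^g=e^{if_0+iX(\phi-\mathrm{id})}D.$$

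*Proof.* The first line of (3.12) is additive in $f$. The second is an action because $\Lambda_{\phi\circ\psi}=\Lambda_\phi\circ(\psi\times\psi)+\Lambda_\psi$.

It remains to check $(0,\phi)(f,\mathrm{id})=(f\circ\phi^{-1},\mathrm{id})(0,\phi)$. For $q$ this is a change of variables. For $c$ it is the identity $f_0-\lambda(f'(\phi-\mathrm{id}))=\lambda(f\phi')$. For $\mu$ it is
$$\big(H(f\circ\phi^{-1})\big)\circ\phi=Hf-\Lambda_\phi(f'\lambda),\tag{3.14}$$
which follows by changing variables in $Hf(\theta)=-\int2\log|e^{i\theta}-e^{i\vartheta}|\,f'(\vartheta)\,d\lambda(\vartheta)$.

Since $\Lambda_\phi(\theta,\theta)=2\log\phi'(\theta)$, with $z_j=e^{i\theta_j}$ we have
$$\tfrac12X^{\otimes2}(\Lambda_\phi)=\tfrac12q^{\otimes2}(\Lambda_\phi)+\sum_j(\Lambda_\phi q+\log\phi')(\theta_j)+\sum_{i<j}\Lambda_\phi(\theta_i,\theta_j).$$
So the unnormalized law of the points for $gy$ is the image under $\phi$ of that for $y$ multiplied by $w_g(X)/w_g(q)$. This proves (3.13). ∎

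Insert (3.13) into (3.6) and differentiate at the identity of $\mathcal G$ in the direction $(f,v)$. Writing $X=p_n+\xi$, we obtain
$$\dot Q_n=i\big(f_0+p_n(v)\big)Q_n+A_n(Hf+iv+\kappa_vp_n)+\tfrac12A_n(\kappa_v),\tag{3.15a}$$
$$\dot p_n(h)=p_n(vh')-\lambda(f'h)+C_n(h,Hf+\kappa_vp_n)+\tfrac12C_n(h,\kappa_v).\tag{3.15b}$$
The equation for $R_n$ is the conjugate of (3.15a). All three are extended complex-linearly in $(f,v)$.

The normalizing constant is multiplied by $\mathbb E_{y,n}w_g(X)/w_g(q)$. Hence $\log\beta_{n-N}$ changes at the rate $\Theta_{n+1}-\Theta_n$, and
$$(\gamma_n^2)^{\textstyle\cdot}=\gamma_n^2(\Theta_{n+1}-2\Theta_n+\Theta_{n-1}),\qquad \Theta_n=p_n(Hf)+\tfrac12p_n^{\otimes2}(\kappa_v)+\tfrac12C_n(\kappa_v).\tag{3.16}$$

With $\zeta=e^{i\vartheta}$ we have
$$\kappa_{z^l}=i(z^l-\zeta^l)\frac{z+\zeta}{z-\zeta}.\tag{3.17}$$
This is a sum of monomials $z^a\zeta^b$ with $|a|+|b|=|l|$, and it shows that $\kappa_v\lambda=Hv$.

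For Laurent polynomials $f,v,h$, the right sides of (3.15) are therefore polynomials in finitely many $Q_m$, $R_m$, $p_n(z^k)$. Half-line states with $N$ far to the left realize all values of these variables with $R_m=\bar Q_m$, $|Q_m|<1$ and $p_n$ real. Consequently **a polynomial identity valid on half-line states holds identically**, even for independent $Q$ and $R$. In particular, (3.15) is compatible with the constraint $p_{n+1}-p_n=\rho_n$.

**Theorem 3.1.** *Let $f,v$ be Laurent polynomials, let $Q,R$ be rapidly decreasing with $\gamma_n\ne0$, and let $p$ be standard. Then (3.15a) and its conjugate equation are $\dot u_n=Y_{f,v}$.*

*Proof.* By linearity and the symmetry between $L$ and $L^{-1}$, it suffices to treat $f=z^l$ and $v=z^l$ with $l\ge0$. We use the classical fact that squared eigenfunctions diagonalize the recursion operator, and keep track of the summation constants.

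Let $\mu$ vary at the rate $\nu$. Then $\dot\Phi_n=-\sum_{m<n}\nu(\Phi_n\bar\Phi_m)\Phi_m/\beta_m$, so
$$\dot Q_n=\nu(a_n),\qquad \dot R_n=\nu(b_n),\qquad (\log\beta_n)^{\textstyle\cdot}=\nu(W_n),$$
where $a_n=-\Phi_n\overline{\Phi_{n-1}^*}/\beta_{n-1}$ and $b_n=\bar a_n$ on the circle. Relations (3.5) give
$$\begin{gathered}a_{n+1}-za_n=-(Q_{n+1}+zQ_n)W_n,\qquad zb_{n+1}-b_n=-(zR_{n+1}+R_n)W_n,\\ R_na_n+Q_nb_n=\gamma_n^2(W_{n-1}-W_n).\end{gathered}$$
Substitution shows that $\psi=(a_n,b_n)^T$ satisfies (2.2) and $L\psi=z\psi$ with
$$T_{n+1}=-W_n,\qquad S_{n+1}=-(z+Q_{n+1}R_n)W_n.\tag{3.18}$$

*Isospectral flows.* Put $B_l=\int z^l\psi\,d\mu$, whose first component is $A_n(z^l)$. Then $B_0=0$, and $B_1=K^{(1)}$ by (3.9). By (3.18), $LB_l=B_{l+1}$ with
$$T_{n+1}=-\rho_n(z^l),\qquad S_{n+1}=-\rho_n(z^{l+1})-Q_{n+1}R_n\rho_n(z^l).$$
These are polynomial identities. For $l\ge1$ and decreasing data, both sums tend to $0$ at $-\infty$. Hence $B_l=K^{(l)}$ for $l\ge1$. Together with the term $if_0Q_n$, this is the claim for $f$.

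*Non-isospectral flows.* Put $q_l=q(z^l)$. By (3.12), the field belonging to $v=z^l$ is
$$V_l=\nu_l(\psi)+iq_lK^{(0)},\qquad \nu_l(F)=\int\big((z^lF)'+(\kappa_{z^l}q)F\big)\,d\mu .$$
From (3.17), $\kappa_{z^{l+1}}-z\kappa_{z^l}=i\zeta^l(z+\zeta)$. Therefore
$$\nu_{l+1}(F)=\nu_l(zF)+i\int(q_lz+q_{l+1})F\,d\mu.\tag{3.19}$$

Apply $L$ to $V_l$, using (3.18) for the first term and the sums of Sec. 2 for $K^{(0)}$, and add the constant $-iq_{l+1}$ to $S$. The result is
$$\nu_l(z\psi)+iq_lB_1+iq_{l+1}K^{(0)}=V_{l+1}.$$
Put $\eta_n^l=\nu_l(W_n)$. By (3.19) with $F=W_n$, the sums just used are
$$T_{n+1}=-\eta_n^l,\qquad S_{n+1}=-\eta_n^{l+1}-Q_{n+1}R_n\eta_n^l .$$
Now $\eta^l_n=\Theta_{n+1}-\Theta_n$, evaluated at $f=0$, $v=z^l$. So these relations too are polynomial identities in $Q,R,p$.

For rapidly decreasing data and standard $p$, each moment of $p_n-(n+\frac12)\lambda$ decreases rapidly at $-\infty$. Since $\lambda^{\otimes2}(\kappa_v)=0$, the sequence $\Theta_n$ converges there, and $S_n,T_n\to0$. Finally $V_0=i(n+\frac12)K^{(0)}$. Hence $V_l=\frac i2\sigma^{(l)}$. ∎

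For example, $v=z$ gives
$$\dot Q_n=i\big[(p_n(1)+1)\gamma_n^2Q_{n+1}+p_n(z)Q_n\big].$$
System (3.15) is thus the hierarchy of [1] with its summation constants left free. It makes sense on all of $\mathcal X$.

## 4 Symmetries

### 4.1 The group action

Let $\mathcal X^\circ\subset\mathcal X$ be the set where $|Q_n|<1$ for all $n$. Let $\mathcal E(x)$ be the doubly infinite CMV matrix with Verblunsky coefficients $-\bar Q_{n+1}$ [14], which is the unitary Lax operator of the defocusing hierarchy. A *solution* of (3.15) is a continuous curve in $\mathcal X$ whose coordinates $Q_n$ and $p_n(z^k)$ are $C^1$ and satisfy the equations.

**Theorem 4.1.** *There is a jointly continuous action of $\mathcal G$ on $\mathcal X$ with the following properties.*

*(a) For every smooth path $g_s$ and every $x\in\mathcal X$, the curve $g_sx$ solves (3.15) with $(f,v)=\partial_r(g_{s+r}g_s^{-1})|_{r=0}$.*

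*(b) Let $f,v$ be real trigonometric polynomials. For every initial value in $\mathcal X$, system (3.15) has exactly one solution. It exists for all real times and is an orbit of the one-parameter subgroup generated by $(f,v)$.*

*(c) The set $\mathcal X^\circ$ is invariant. For $x\in\mathcal X^\circ$ and $g=(f,\phi)$, the spectrum of $\mathcal E(gx)$ is the image under $\phi$ of the spectrum of $\mathcal E(x)$.*

The proof has four steps. We say that half-line states $y_j$ converge to $x\in\mathcal X$ if $N_j\to-\infty$ and, for each $n$, the coordinates $(Q_n,p_n)$ converge in $\mathbb C\times\mathcal H$. Every $x$ is such a limit. Indeed, take $N_j=-2j$ and $c=0$, let $\mu$ have the coordinates $(1-1/j)Q_n$ for $n>N_j$, and choose $q$ so that $p_0$ has the required value.

Let $\mathcal U\subset\mathcal G$ be the open neighbourhood of the identity on which the quadratic form $X\mapsto X^{\otimes2}(\Lambda_\phi)$ on $\mathcal H$ has norm less than $1/50$. The first step is the following lemma.

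**Lemma 4.1.** *If $y_j\to x$ and $g_j\to g\in\mathcal U$, then $g_jy_j$ converges to a point of $\mathcal X$ that depends only on $g$ and $x$.*

*Proof.* Fix $n$. The embedding $\mathcal H_{3/2}\subset\mathcal H$ is compact and $p_n(y_j)$ converges. So (3.7) makes the laws of $(X,D)$ tight in $\mathcal H\times S^1$. Let $\mathbb E_{x,n}$ denote a subsequential limit. It again satisfies (3.7).

By Lemma 3.1 and uniform integrability, the moments
$$\mathbb E_{x,n}\big[D^eX(z^{k_1})\cdots X(z^{k_r})\big],\qquad e\in\{0,1\},$$
are fixed polynomials in the coordinates of $x$. By (3.7) they determine $\mathbb E_{x,n}[D^ee^{iX(h)}]$ for every real trigonometric polynomial $h$. Hence the two Borel measures $\mathbb E_{x,n}[D^e;X\in\cdot\,]$ on $\mathcal H$ depend only on $x$.

The quantities $w_g(X)$, $X^g$ and $D^g$ are jointly continuous in $(g,X,D)$. For large $j$,
$$w_{g_j}(X)\big(1+\|X^{g_j}\|\big)\le Ce^{\|X\|^2/50}\le C'e^{\|\xi\|^2/25},$$
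and the right side is bounded in $L^2$ by (3.7). We may therefore pass to the limit in (3.13). The coordinates of $g_jy_j$ tend to
$$Q_n(gx)=\frac{\mathbb E_{x,n}[w_gD^g]}{\mathbb E_{x,n}w_g},\qquad p_n(gx)=\frac{\mathbb E_{x,n}[w_gX^g]}{\mathbb E_{x,n}w_g}.\tag{4.1}$$
These expressions involve only the two measures above, so the full sequence converges. The constraints in (3.2) pass to the limit. ∎

*Step 2: the action, and (a).* Since $\mathcal G$ is connected, each $g$ is a product $g^{(1)}\cdots g^{(m)}$ of elements of $\mathcal U$. If $g_j\to g$, write $g_j=(g_jg^{-1})g^{(1)}\cdots g^{(m)}$ and apply Lemma 4.1 to each factor in turn. The conclusion of the lemma then holds for all $g\in\mathcal G$. Call the limit $gx$. The group law is inherited from Lemma 3.2.

Suppose $x_j\to x$ and $g_j\to g$. Choose half-line states $y_j$ with $N_j\le-j$ such that, for $|n|\le j$, the coordinates of $y_j$ and $g_jy_j$ lie within $1/j$ of those of $x_j$ and $g_jx_j$. Then $y_j\to x$, so $g_jy_j\to gx$, and hence $g_jx_j\to gx$. This proves continuity.

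By (3.7) we may differentiate (4.1) under the expectation at the identity, testing $p_n$ against any smooth $h$. This gives (3.15). The right sides are continuous on $\mathcal X$ by (3.8), and (a) follows from the group law.

*Step 3: uniqueness.* Existence in (b) follows from (a). The one-parameter subgroup is $(\int_0^sf\circ\phi_{-r}\,dr,\ \phi_s)$, where $\phi_s$ is the flow of $v$.

Let $f,v$ have degree at most $d$, with $d\ge1$. Take two solutions on a compact interval that agree at $s=0$, and denote differences by $\delta$. For $m\ge d$ put
$$\Delta_m(s)=\max_{|n|\le m}|\delta Q_n|+\max_{|k|\le m}\langle k\rangle^{-4}|\delta p_0(z^k)|.$$
This is bounded uniformly in $m$ and $s$.

The right side of (3.15a) is a fixed polynomial of range $d$, affine in the $p_n(z^k)$ with $|k|\le d$. Each of these differs from $p_0(z^k)$ by a sum of $|n|$ densities of range at most $d$. Thus $|\delta\dot Q_n|\le Cm\Delta_{m+d}$ for $|n|\le m$.

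In (3.15b) take $n=0$ and $h=z^k$ with $|k|\le m$. The first term contributes at most $Cm\langle k\rangle^4\Delta_{m+d}$. The cumulants that occur have range at most $|k|+d$, degree $O(\langle k\rangle)$, and size $O(\langle k\rangle^{1/2})$ on the closed polydisc. By Kellogg's inequality [15], a real polynomial $P$ of degree $j$ on the unit disc satisfies $|\nabla P|\le j^2\max|P|$ there. Applied at each site, this bounds the Lipschitz constants of the cumulants in the supremum norm by $C\langle k\rangle^{7/2}$. Their coefficients involve only the $p_0(z^b)$ with $|b|\le d$. Altogether,
$$\Delta_m(s)\le Cm\int_0^s\Delta_{m+d}(r)\,dr.\tag{4.2}$$

We iterate $j$ times, as in the Ovsyannikov method:
$$\Delta_m(s)\le C'\,\frac{(Cs)^j}{j!}\,m(m+d)\cdots(m+(j-1)d).$$
This tends to zero when $Cds<1$. Repeating the argument on successive intervals, and backwards in time, proves (b).

*Step 4: proof of (c).* Identity (3.16) passes from half-line states to $\mathcal X$ by (3.8). Along a smooth path it is a linear equation for $\gamma_n^2$ with a continuous coefficient. Hence $\mathcal X^\circ$ is invariant.

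Let $P_n$ be the projection of $\ell^2(\mathbb Z)$ onto the sites below $n$. On the half-line, the first $m$ CMV basis vectors span a power of $z$ times the polynomials of degree less than $m$ [14, Sec. 4.2]. The trace formula in (3.10) therefore gives
$$\mathbb E_{x,n}|\xi(h)|^2=\|(1-P_n)h(\mathcal E)P_n\|_{\rm HS}^2.\tag{4.3}$$
For Laurent polynomials $h$ this extends to $\mathcal X$ by locality. For smooth $h$ it then follows by summing the Fourier series.

We claim that an open arc $I$ misses the spectrum exactly when $X(h)$ is almost surely constant for all $n$ and all smooth $h$ supported in $I$. One direction is clear from (4.3). Conversely, (4.3) for $h$ and $\bar h$ makes every such $h(\mathcal E)$ diagonal, and $\mathcal Eh(\mathcal E)$ is then diagonal too. If $h(\mathcal E)\ne0$, some coordinate vector is thus an eigenvector of the unitary matrix $\mathcal E$. This is impossible, since $|\mathcal E_{nn}|=|Q_nQ_{n+1}|<1$.

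For $g\in\mathcal U$, the limit of (3.13) shows that the law of $X$ at $gx$ is the image, under $X\mapsto\phi_*X-f'\lambda$, of a law equivalent to that at $x$. So $I$ has the above property at $x$ exactly when $\phi(I)$ has it at $gx$. Factoring a general $g$ completes the proof of Theorem 4.1. ∎

### 4.2 Finite symmetries for the isospectral IDNLS hierarchy

**Theorem 4.2.** *Let $\varepsilon=-1$ and let $\omega$ be a real trigonometric polynomial.*

*(a) Every solution of $u_t=Y_{\omega,0}$ with $|Q_n|\le1$ is the $Q$-component of $x(t)=(t\omega,\mathrm{id})x(0)$, for any choice of $p_0(0)$.*

*(b) For $g=(f,\phi)\in\mathcal G$, the map*
$$x(t)\longmapsto\big(f+t\omega-t\,\omega\circ\phi^{-1},\ \phi\big)\,x(t)\tag{4.4}$$
*takes solutions to solutions. These maps form an action of $\mathcal G$ whose generators, in the directions of trigonometric polynomials, are the $K$- and $\tau$-symmetries (2.4).*

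*(c) If $\tilde\omega=\omega\circ\phi^{-1}$, the homeomorphism $(0,\phi)$ of $\mathcal X$ conjugates the flow of $\omega$ to that of $\tilde\omega$. In particular, suppose that $\omega$ has exactly two critical points, both nondegenerate. Then its flow on $\mathcal X$ is conjugate to that of (1.1), up to a rescaling of time and a factor $e^{ic_0t}$.*

*Proof.* For $v=0$, Eq. (3.15a) does not involve $p$. Step 3 then applies to $Q$ alone, which gives (a).

The group element in (4.4) is $(t\omega,\mathrm{id})\,g\,(-t\omega,\mathrm{id})$. The transformed curve is therefore $(t\omega,\mathrm{id})\,gx(0)$, which is a solution. The derivative of this element at the identity in the direction $(f,v)$ is $(f+tv\omega',v)$. With Theorems 3.1 and 4.1 this proves (b).

For (c), note that $(0,\phi)(t\omega,\mathrm{id})(0,\phi)^{-1}=(t\tilde\omega,\mathrm{id})$. By the Morse lemma, a function with exactly two critical points, both nondegenerate, has the form $c_0+c_1(2-2\cos)\circ\phi^{-1}$ with $c_1>0$. ∎

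Part (c) applies, for example, whenever a sufficiently small real combination of finitely many higher flows is added to (1.1).

## 5 Square-summable data

For either sign of $\varepsilon$, an *$\ell^2$ solution* of $u_s=Y_{f,v}$ is a curve, locally bounded in $\ell^2$, whose components are $C^1$ and satisfy (3.15a) with standard $p$.

Fix $\alpha\ge0$. We write $O_n$ for any quantity bounded, locally uniformly in $s$, by
$$C\sum_j\langle j-n\rangle^{-2\alpha-5}|Q_j|^2 .$$

Let $P$ be one of the even polynomials $\rho_n(z^k)$ or $C_n(z^{k_1},\dots,z^{k_r})$. Its restriction to a real line through $0$ is a polynomial of degree at most $|\mathbf k|$ in the square of the parameter. Markov's inequality on $[0,1]$ gives, in the closed polydisc,
$$|P(Q)-P(0)|\le2|\mathbf k|^2\,\max|P|\,\max_{|j-n|\le|\mathbf k|}|Q_j|^2.\tag{5.1}$$
In the defocusing case it follows that $\sum_n|\rho_n(z^k)|\le C|k|^3\|Q\|_{\ell^2}^2$ for $k\ne0$, so the standard $p_n$ lies in $\mathcal H$. It also follows that, on bounded sets of smooth test functions, $\rho_n$ and $C_n$ differ from their values at $Q=0$ by $O_n$. For fixed Laurent polynomials and bounded $Q$, this last statement holds for both signs.

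Put $\pi_n=p_n-(n+\frac12)\lambda$. Differentiating (3.14) gives $v(Hh)'+\kappa_v(h'\lambda)=H(vh')$. Combining this with (3.11) and the at most linear growth of $p_n$, we see that (3.15b), tested on $Hh$, takes the form
$$\dot\pi_n(Hh)=\pi_n\big(H(vh')\big)+\langle n\rangle O_n.\tag{5.2}$$
If $Q$ is bounded in $\ell^2$ on a compact time interval, then $\sum_n\int|O_n|\,ds<\infty$. Hence
$$\liminf_{n\to\pm\infty}\ \langle n\rangle\int|O_n|\,ds=0.\tag{5.3}$$

**Lemma 5.1.** *For real trigonometric polynomials $f,v$ and either sign, the standard $p$ of an $\ell^2$ solution satisfies (3.15b) for $h=z^k$.*

*Proof.* The case $k=0$ is trivial. For $k\ne0$, the difference between the two sides of the integrated equation is independent of $n$, because (3.15) is compatible with $p_{n+1}-p_n=\rho_n$. The moments of $\pi_n$ tend boundedly to $0$ as $n\to-\infty$. By the form (5.2) of the equation and by (5.3), the difference vanishes. ∎

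### 5.1 The defocusing case

**Theorem 5.1.** *For each $\alpha\ge0$, the set of $x\in\mathcal X^\circ$ with $\sum\langle n\rangle^\alpha|Q_n|^2<\infty$ and standard $p$ is invariant under $\mathcal G$. For such data, every equation $u_s=Y_{f,v}$ with real trigonometric polynomials $f,v$ has exactly one $\ell^2$ solution with $|Q_n|\le1$. It is global, and its weighted norm is locally bounded.*

*Proof.* Let $g_s$, $0\le s\le1$, be a smooth path starting at the identity, with diffeomorphism component $\phi_s$ and velocity $(f,v)$. Along $g_sx$ we have $\|p_n\|\le C\langle n\rangle$. Put $\bar p_n=(p_n+p_{n+1})/2$. Since $\kappa_v\lambda=Hv$,
$$\Theta_{n+1}-\Theta_n=\rho_n(Hf+\kappa_v\bar p_n)+O_n=\bar p_n(Hv)+F_n,\qquad F_n=\langle n\rangle O_n .$$
Moreover $\bar p_n(Hv)-\bar p_{n-1}(Hv)=O_n$. By (3.16), the quantity $e_n=-\log\gamma_n^2\ge|Q_n|^2$ satisfies
$$\dot e_n=F_{n-1}-F_n+O_n .$$
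In particular $|\dot e_n|\le C\langle n\rangle$.

Take the weights $m_n=\langle n\rangle^\alpha(1+\epsilon|n|)^{-\alpha-3}$ with $0<\epsilon<1$. Then $\sum m_ne_n$ is finite and may be differentiated termwise. Uniformly in $\epsilon$,
$$|m_{n+1}-m_n|\le Cm_n/\langle n\rangle,\qquad m_n\le\langle n-j\rangle^{2\alpha+3}m_j .$$
Summation by parts gives $\frac d{ds}\sum m_ne_n\le C\sum m_ne_n$. Gronwall's inequality and the limit $\epsilon\to0$ bound the weighted norm.

It follows that $\pi_{-\infty}=\lim_{n\to-\infty}\pi_n$ exists in $\mathcal H$ for each $s$. For smooth $h$ put $h_s=h\circ\phi_s^{-1}$, so that $\partial_sh_s=-vh_s'$. By (5.2),
$$\frac d{ds}\big[\pi_n(Hh_s)\big]=\langle n\rangle O_n .$$
By (5.3), $\pi_{-\infty}(Hh_s)$ keeps its initial value $0$. The range of $H$ contains every smooth function of mean zero, and $\pi_n(1)=0$ is conserved. Hence $\pi_{-\infty}=0$, which means that $p$ stays standard.

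Finally, take any $\ell^2$ solution with $|Q_n|\le1$. By Lemma 5.1 the moments of its standard $p$ are continuous in $s$. They are $O(\langle k\rangle^3)$ locally uniformly, so $p_n$ is continuous in $\mathcal H$. We thus obtain a solution of (3.15), and uniqueness follows from Theorem 4.1(b). ∎

In particular, $\mathcal G$ acts on the rapidly decreasing sequences in the open disc without additional coordinates, and the fields (2.3) are its generators.

### 5.2 The focusing case

**Theorem 5.2.** *Let $\varepsilon=1$, and let $f,v$ be real trigonometric polynomials with $v$ nonconstant. There are initial data supported on two sites and a time $s_*<\infty$ such that $u_s=Y_{f,v}$ has no $\ell^2$ solution on $[0,s_*]$.*

*Proof.* Let $d\ge1$ be the degree of $v$, and consider the complex equation $\dot\zeta=i\zeta v(\zeta)$. Its time function $\int_\infty^\zeta dw/(iwv(w))$ is holomorphic near $\infty$ and has a zero of order $d$ there. Hence some trajectory in $|\zeta|>1$ reaches $\infty$ at a finite time $s_*>0$. Take $Q_0=1$, $Q_1=\zeta(0)$, and $Q_n=0$ otherwise.

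Suppose that an $\ell^2$ solution exists on $[0,s_*]$. Put $J_0=0$ and $J_k=\operatorname{sgn}(k)\sum_n\rho_n(z^k)$ for $k\ne0$. Lemma 5.1, (5.2) and (5.3) at $+\infty$ give
$$\dot J_k=ik\sum_lv_lJ_{k+l}.\tag{5.4}$$
Expanding $M^{|k|}$ writes $\rho_n(z^k)$ as a sum of at most $8^{|k|}$ monomials with coefficients $\pm1$ and degrees between $2$ and $2|k|$. Thus $|J_k|\le B^{|k|}$ for some $B$. Solutions of (5.4) with such a bound are unique, since the iteration of (4.2) converges when $CdB^ds<1$.

At $s=0$, the only nonzero entry of $M$ on or below the diagonal is $M_{00}=\zeta(0)$. So $J_k(0)=\zeta(0)^k$ and $J_{-k}(0)=-\overline{\zeta(0)}^{\,k}$ for $k>0$. The sequence
$$J_k(0)-\zeta(0)^k+\overline{\zeta(0)}^{\,-k},\qquad k\in\mathbb Z,$$
is absolutely summable. It is therefore the moment sequence of a complex measure $\nu$ on the circle.

Let $\phi_s$ be the flow of $v$. Since $v$ is real on the circle, $1/\bar\zeta$ solves the same equation as $\zeta$. By uniqueness,
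$$J_k(s)=\zeta(s)^k-\overline{\zeta(s)}^{\,-k}+\int e^{ik\phi_s}d\nu,\qquad 0\le s<s_* .$$
Hence $\|Q(s)\|_{\ell^2}^2\ge|\sum_nQ_{n+1}\bar Q_n|=|J_1(s)|\to\infty$ as $s\to s_*$, a contradiction. ∎

## 6 Conclusions

For the defocusing IDNLS hierarchy, the symmetry algebra of [1] is the trigonometric polynomial part of the Lie algebra of a group that acts globally on all data in the unit disc. The summation constants serve as coordinates, and the flows have the closed form (3.15). The action gives unique global solutions of the non-isospectral equations, moves the spectrum by an arbitrary orientation-preserving diffeomorphism, and conjugates equations with equivalent dispersion laws.

On square-summable data the extra coordinates are determined by $Q$, and the two signs of $\varepsilon$ behave differently. Their Lie algebras have the same structure constants, but every nonlocal flow is global for $\varepsilon=-1$ and none is global for $\varepsilon=1$.

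Two questions are left open. We have proved uniqueness for (3.15) only for trigonometric polynomials $f,v$, which covers the flows of [1]. We have also determined the spectrum of $\mathcal E(gx)$ only as a set, and have not shown that $\mathcal E(gx)$ is unitarily equivalent to $\phi(\mathcal E(x))$.

## References

[1] D.-J. Zhang, S.-T. Chen, Symmetries for the Ablowitz–Ladik hierarchy: II. Integrable discrete nonlinear Schrödinger equation and discrete AKNS hierarchy, Stud. Appl. Math. 125 (2010).

[2] D.-J. Zhang, T.-K. Ning, J.-B. Bi, D.-Y. Chen, New symmetries for the Ablowitz–Ladik hierarchies, Phys. Lett. A 359 (2006); arXiv:nlin/0601056.

[3] R. Hernández Heredero, D. Levi, P. Winternitz, Symmetries of the discrete nonlinear Schrödinger equation, Theor. Math. Phys. 127 (2001).

[4] D. Levi, P. Winternitz, Continuous symmetries of difference equations, J. Phys. A 39 (2006); arXiv:nlin/0502004.

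[5] O. A. Mokhon'ko, Nonisospectral flows on semiinfinite unitary block Jacobi matrices, Ukrainian Math. J. 60 (2008).

[6] L. Haine, D. Vanderstichelen, A centerless Virasoro algebra of master symmetries for the Ablowitz–Ladik hierarchy, SIGMA 9 (2013), 079.

[7] S.-Q. Liu, Y. Wang, Y. Zhang, The extended Ablowitz–Ladik hierarchy and a generalized Frobenius manifold, arXiv:2404.08895.

[8] D. C. Ong, C. Remling, Generalized Toda flows, Trans. Amer. Math. Soc. 371 (2019).

[9] S. Kotani, J. Xu, S. Zhang, Toda flow with unbounded initial data, arXiv:2604.05434.

[10] K. Johansson, On Szegő's asymptotic formula for Toeplitz determinants and generalizations, Bull. Sci. Math. 112 (1988).

[11] J. Breuer, M. Duits, The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles, Adv. Math. 265 (2014).

[12] J. Breuer, M. Duits, Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients, J. Amer. Math. Soc. 30 (2017); arXiv:1309.6224.

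[13] M. Duits, R. Kozhan, Relative Szegő asymptotics for Toeplitz determinants, Int. Math. Res. Not. (2019); arXiv:1611.01020.

[14] B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2, American Mathematical Society, 2005.

[15] O. D. Kellogg, On bounded polynomials in several variables, Math. Z. 27 (1928).
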